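\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Jacobians in supersingular isogeny classes]{Jacobians in supersingular isogeny classes of large dimension in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every product of $g$ supersingular elliptic curves over a large field $\F_{2^n}$ is isogenous to a Jacobian, for all $g$ in an explicit set of positive lower density which contains the integers $2^s-1$. For every $g$, we determine the Weil polynomials of the supersingular fibre products of van der Geer and van der Vlugt over such a field, by showing that the isogeny classes of their hyperelliptic quotients can be chosen independently.
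\end{abstract}

\maketitle

\section*{Introduction}

Which isogeny classes of abelian varieties of dimension $g$ over a finite field $k=\F_q$ contain a Jacobian? Here and below, curves are smooth, projective and geometrically irreducible, and isogenies are defined over the base field. For $g=2$ the answer is known \cite{hnr}. For $g=3$ and $q=2^n$, Nart and Ritzenthaler settled the supersingular case \cite{nr}. They found in particular that, for $n>6$, every product of three supersingular elliptic curves is isogenous to a Jacobian.

From $g=4$ on, Jacobians lie on a proper subvariety of the moduli space of principally polarized abelian varieties. From $g=10$ on, almost no isogeny class contains one when $q$ is large, since the number of classes has order $q^{g(g+1)/4}$ \cite{dh} and there are $O(q^{3g-3})$ curves. Supersingular curves of every genus nevertheless exist in characteristic $2$. Van der Geer and van der Vlugt \cite{gv2} obtained them as fibre products of the hyperelliptic curves studied in \cite{gv1}. The zeta functions of these hyperelliptic curves have received much attention (see \cite{gv1,mz,itt}), and the supersingular Jacobians of dimension $4$ over $\F_2$ are listed in \cite{dr}. But we know of no dimension $g>3$ in which the products of supersingular elliptic curves that are isogenous to Jacobians have been determined over all large fields $\F_{2^n}$.

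We do this here for a positive proportion of all dimensions. Write $g=2^{e_1}+\dots+2^{e_s}$ with $0\le e_1<\dots<e_s$, and consider the nonnegative integer
\begin{equation}\label{delta}
\delta(g)=\max_{1\le j\le s}\Big\lfloor\frac15\Big(2^{e_j-j+3}-\sum_{i<j}2^{e_i}\Big)\Big\rfloor .
\end{equation}
Theorem \ref{products} and Proposition \ref{density} give the following.\bigskip

{\bf Result.} {\em Let $g\ge2$ and $q=2^n\ge g^{200g}$.
\begin{itemize}
\item If $\delta(g)=0$, every product of $g$ supersingular elliptic curves over $k$ is isogenous to the Jacobian of a curve over $k$. The integers
$$g=3,\ 7,\ 15,\ 23,\ 31,\ 47,\ 55,\ 63,\ 79,\ 87,\ 95,\ \dots$$
with $\delta(g)=0$ include all $2^s-1$ and have lower density greater than $0.036$.
\item For arbitrary $g$, every such product becomes isogenous to a Jacobian after at most $4\delta(g)$ of its factors are replaced by other supersingular elliptic curves. For any $\epsilon>0$, the function $\delta$ is bounded outside a set of upper density less than $\epsilon$.
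\end{itemize}}\bigskip

When $q$ is a square, the trace of Frobenius of a supersingular curve is a multiple of $\sqrt q$. In the genera above, this and the Weil bound are the only restrictions.\bigskip

{\bf Corollary.} {\em Suppose moreover that $\delta(g)=0$ and $n$ is even. The numbers of rational points of the supersingular curves of genus $g$ over $k$ are exactly the integers $q+1+j\sqrt q$ with $j\in\mathbb Z$, $|j|\le 2g$.}\bigskip

Both statements come from a theorem that holds in every genus and also covers non-split classes. The curves of \cite{gv2} are covers of the line with geometric Galois group $(\mathbb Z/2\mathbb Z)^s$, and their Jacobians decompose according to the $2^s-1$ intermediate double covers. For $g=3$ they are the supersingular quartics, with their three elliptic quotients. We follow the plan of \cite{nr}, which is to prescribe the quotients. In \cite{nr} this is done by parametrizing auxiliary curves. In general the $2^s-1$ quotients are determined by only $s$ of them, and we proceed differently. We show that the monodromy group of the family is the full product of the finite monodromy groups of all the quotients (Proposition \ref{indep}). It follows that over a large field their isogeny classes satisfy no relation (Theorem \ref{attained}), and this yields the list of all Weil polynomials of these curves (Theorem \ref{list}). The monodromy of a single quotient belongs to a class of groups determined by Katz and Tiep \cite{kt}; we give a direct proof of the case we need.

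Our results do not settle the supersingular case. If $\delta(g)>0$, which includes all even $g$, some products of elliptic curves may remain undecided, and we say nothing about classes outside the list of Theorem \ref{list}. For $g=3$ our bound on $q$ is much weaker than that of \cite{nr}.

Section 1 collects what we need about the hyperelliptic curves of \cite{gv1}, and Section 2 computes their monodromy. In Section 3 we prove the independence of the quotients and construct curves with prescribed quotients. Section 4 draws the consequences for isogeny classes.

\section{Supersingular hyperelliptic curves in characteristic $2$}

From now on $k=\F_q$ with $q=2^n$. We write $k_d$ for its extension of degree $d$, $\sigma$ for the $q$-th power automorphism of $\kb$, and $\Tr$ for the absolute trace. We fix an odd prime $\ell$.

For $r\ge1$, let $\cQ_r$ be the affine space of polynomials
$$f=a_0x+\sum_{i=1}^r a_ix^{2^i+1},$$
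and let $\cQ_r^*$ be the open subset $a_r\neq0$. We say that the elements of $\cQ_r^*$ have \emph{level} $r$. The curves
$$C_f\colon\quad y^2+y=f(x)$$
form a smooth projective family over $\cQ_r^*$. They have genus $2^{r-1}$ and one point at infinity, and they are supersingular \cite{gv1}. Let $H_f$ be the first geometric cohomology group of $C_f$ with coefficients in $\Ql$. It is a symplectic space of dimension $2^r$.

\subsection*{Translations}
Over a perfect field one has the identity
\begin{equation}\label{translate}
f(x+u)=f(x)+f(u)+L_f(u)\,x+P_f(u,x)^2+P_f(u,x),
\end{equation}
where
$$L_f(u)=\sum_{i=1}^r\big(a_iu^{2^i}+(a_iu)^{2^{-i}}\big),\qquad
P_f(u,x)=\sum_{i=1}^r\sum_{j=1}^i(a_iu)^{2^{-j}}x^{2^{i-j}}.$$
It will be important that $L_f$ and $P_f$ are additive in $f$.

Let $f$ have level $r$ over an algebraically closed field. The kernel $K_f$ of $L_f$ is the set of roots of the separable additive polynomial
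\begin{equation}\label{kernel}
L_f(u)^{2^r}=\sum_{i=1}^r\big(a_i^{2^r}u^{2^{r+i}}+a_i^{2^{r-i}}u^{2^{r-i}}\big),
\end{equation}
so it has dimension $2r$ over $\F_2$. By (\ref{translate}), the automorphisms of $C_f$ that lift translations of the $x$-line are
\begin{equation}\label{auto}
(x,y)\mapsto(x+u,\ y+P_f(u,x)+c),\qquad u\in K_f,\quad c^2+c=f(u).
\end{equation}
They form a group $\Gamma_f$, which is a central extension of $K_f$ by the group generated by the involution $\iota\colon y\mapsto y+1$. The square of (\ref{auto}) is $\iota^{N_f(u)}$, where
$$N_f(u)=P_f(u,u)\in\F_2 .$$
Thus $N_f$ is a quadratic form on $K_f$, and its polar form is given by the commutator of $\Gamma_f$. The structure of $\Gamma_f$ was found in \cite{gv1}; we include a proof.

\begin{lem}\label{extraspecial}
The group $\Gamma_f$ acts faithfully and absolutely irreducibly on $H_f$. The form $N_f$ is nondegenerate of Witt index $r-1$. No proper subgroup of $\Gamma_f$ maps onto $K_f$.
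\end{lem}

\begin{proof}
The involution $\iota$ acts as $-1$. Let $\gamma\in\Gamma_f$ be different from $1$ and $\iota$. Both $\gamma$ and $\gamma\iota$ fix the point at infinity, with multiplicity at least $2$ because their orders are powers of $2$. By the Lefschetz formula both have trace $\le0$ on $H_f$. These traces are opposite, so they vanish.

Hence the action is faithful and its character has norm $2\cdot4^r/|\Gamma_f|=1$. A central element acts as a scalar and has nonzero trace, so the centre is $\langle\iota\rangle$ and $N_f$ is nondegenerate. Since $H_f$ is symplectic, its Frobenius--Schur indicator is
$$-1=\frac1{|\Gamma_f|}\sum_{\gamma}\tr(\gamma^2)=2^{-r}\sum_{u\in K_f}(-1)^{N_f(u)},$$
which means that the Witt index is $r-1$. Finally, a subgroup mapping onto $K_f$ contains $\iota$ as a commutator.
\end{proof}

\subsection*{Powers of an elliptic curve}

\begin{lem}\label{constant}
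Let $f\in\cQ_r^*(k)$ and $c\in k$. If $(u,w)$ is a rational point of the affine curve $y^2+y=f(x)+c$, the corresponding projective curve is $k$-isomorphic to $C_{f+bx}$ with $b=L_f(u)$. Such a point exists if $q>4^r$.
\end{lem}

\begin{proof}
Substitute $(x+u,\ y+P_f(u,x)+w)$ for $(x,y)$ and use (\ref{translate}). The last assertion follows from the Weil bound.
\end{proof}

\begin{prop}\label{pure}
Let $E$ be a supersingular elliptic curve over $k$, and suppose that $q>4^r$. There exists $f\in\cQ_r^*(k)$ such that $\Jac(C_f)$ is isogenous to $E^{2^{r-1}}$.
\end{prop}

\begin{proof}
The curve $E$ has a model $y^2+y=ax^3+bx^2+c$ \cite[\S1]{nr}, in which $bx^2$ may be replaced by $b^{1/2}x$. Lemma \ref{constant} then gives the case $r=1$.

Let $r>1$ and let $f\in\cQ_{r-1}^*(k)$ be given by induction. The function $\Tr f(u)$ is a polynomial of degree at most $2$ on $k\simeq\F_2^n$ and vanishes at $0$. By Warning's theorem it has at least $q/4>|K_f|$ zeros. Choose a zero $u\notin K_f$ and put $b=L_f(u)\in k^*$. By Lemma \ref{constant}, $C_f$ and $C_{f+bx}$ are $k$-isomorphic.

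The curve defined by $y^2+y=f(x)$, $z^2+z=bx$ is a biquadratic cover of the line. Its intermediate covers are $C_f$, $C_{f+bx}$ and the $z$-line, so its Jacobian is isogenous to $\Jac(C_f)^2$. It has the equation $y^2+y=f\big((z^2+z)/b\big)$, and
$$(z^2+z)^{2^i+1}=z^{2^{i+1}+2}+z^{2^{i+1}+1}+z^{2^i+2}+z^{2^i+1}.$$
Changes of the variable $y$ allow us to replace any term $az^{2m}$ by $a^{1/2}z^m$. This turns the right-hand side into an element of $\cQ_r^*(k)$.
\end{proof}

\section{Some monodromy groups}

In this section $a_0,\dots,a_r$ are indeterminates, $M=\kb(a_0,\dots,a_r)$, and $f$ is the generic polynomial of level $r$. We drop the subscript $f$. The absolute Galois group $\Aut(\overline M/M)$ acts compatibly on $H$, $\Gamma$ and $K$. Let $G_r\subset\operatorname{Sp}(H)$ be its image, that is, the geometric monodromy group of the family $C_f$ over $\cQ_r^*$.

The group $G_r$ lies in the normalizer of $\Gamma$ in $\operatorname{Sp}(H)$. This normalizer maps to the orthogonal group $\operatorname O(K)$ of $N$, and the kernel is $\Gamma$. Indeed, the automorphisms of $\Gamma$ that are trivial on $K$ form the group $\Hom(K,\F_2)$ and are all inner, and the centralizer of $\Gamma$ is $\{\pm1\}=\langle\iota\rangle$. In particular $G_r$ is finite.

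Let $\Omega\subset\operatorname O(K)$ be the subgroup of index $2$ formed by the elements whose fixed space has even dimension. It acts irreducibly on $K$. It has order $3$ if $r=1$, and it is the nonabelian simple group $\Omega^-_{2r}(2)$ if $r\ge2$ \cite[Ch.~11]{ta}.

\begin{lem}\label{line}
The monodromy group of $H$ over the field $\overline{\kb(a_1,\dots,a_r)}(a_0)$ is $\Gamma$.
\end{lem}

\begin{proof}
All elements of $K$ lie in the field of constants, so this group is contained in $\Gamma$. By (\ref{auto}), its action on $\Gamma$ is its action on the roots of the equations $c^2+c=f(u)$, $u\in K$. As $f(u)=ua_0+\text{constant}$, the $2r$ equations attached to a basis of $K$ define independent Artin--Schreier extensions. So the group induces all inner automorphisms of $\Gamma$, and it equals $\Gamma$ by Lemma \ref{extraspecial}.
\end{proof}

\begin{lem}\label{orbits}
The groups $G_r$ and $\operatorname O(K)$ have the same orbits on the set of linearly independent $r$-tuples of elements of $K$.
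\end{lem}

\begin{proof}
Fix a quadratic form $N_0$ on $\F_2^r$, possibly degenerate. Let $Z$ be the variety over $\kb$ of all $(h,u_1,\dots,u_r)$, where $h\in\cQ_r^*$, the $u_i\in K_h$ are linearly independent, and $N_h(\sum t_iu_i)=N_0(t)$ for all $t\in\F_2^r$. The roots of (\ref{kernel}) form a finite \'etale cover of $\cQ_r^*$, on which $N_h(u)=N_h(u)^{2^r}$ is a regular function with values in $\F_2$. Hence $Z$ is finite \'etale over $\cQ_r^*$. It suffices to show that $Z$ has at most one connected component.

We claim that the morphism $Z\to\mathbb A^{r+1}$ which records $u_1,\dots,u_r$ and the coefficient of $x$ in $h$ is injective on $\kb$-points. Suppose that two points, with polynomials $h\neq h'$, have the same image. Then $h+h'$ has some level $r'$ with $1\le r'\le r$. Since $L_h$ and $P_h$ are additive in $h$, the span of the $u_i$ is contained in $K_{h+h'}$, and the form $N_{h+h'}$ restricts to $N_0+N_0=0$ on it. This is impossible, because the Witt index of $N_{h+h'}$ is $r'-1<r$.

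The components of $Z$ are disjoint and have dimension $r+1$. By the claim their images in $\mathbb A^{r+1}$ are dense, constructible and disjoint. So there is at most one.
\end{proof}

\begin{prop}\label{group}
There is an exact sequence $1\to\Gamma\to G_r\to\Omega\to1$. Every proper normal subgroup of $G_r$ is contained in $\Gamma$. In particular, $G_r$ is perfect if $r\ge2$.
\end{prop}

\begin{proof}
Lemma \ref{line} gives $\Gamma\subset G_r$. Let $\overline G$ be the image of $G_r$ in $\operatorname O(K)$.

Let $h\in\cQ_r^*(k')$, where $k'$ is a finite extension of $\F_4$. By (\ref{translate}), the space $K_h\cap k'$ is the radical of the alternating form $\Tr\big(h(x+u)+h(x)+h(u)\big)$ on $k'$, so it has even dimension. It is also the fixed space of Frobenius on $K_h$. By the Chebotarev density theorem the arithmetic monodromy group of $K$ over $\F_4$ lies in $\Omega$. Hence $\overline G\subset\Omega$.

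Take a basis of a maximal isotropic subspace for the polar form of $N$. Its stabilizer in $\operatorname O(K)$ is unipotent, hence a $2$-group. By Lemma \ref{orbits} the index of $\overline G$ in $\operatorname O(K)$ is a power of $2$, so $\overline G$ contains a Sylow $3$-subgroup of $\operatorname O(K)$. This proves $\overline G=\Omega$ for $r=1$.

Let $r\ge2$. The space $K$ contains anisotropic planes $\Pi$, and each of them determines a subgroup $T_\Pi\subset\operatorname O(K)$ of order $3$ acting trivially on $\Pi^\perp$. By Sylow's theorem $\overline G$ contains one of the $T_\Pi$. Completing a basis of $\Pi$ to an independent $r$-tuple and using Lemma \ref{orbits}, we see that all $\operatorname O(K)$-conjugates of $T_\Pi$ are $\overline G$-conjugates. They generate a nontrivial normal subgroup of the simple group $\Omega$, so again $\overline G=\Omega$.

Finally, a normal subgroup $G'$ of $G_r$ that is not contained in $\Gamma$ maps onto $\Omega$. The subgroup $[G',\Gamma]$ of $G'\cap\Gamma$ then maps onto $K$, by irreducibility. Lemma \ref{extraspecial} gives $\Gamma\subset G'$, so $G'=G_r$.
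\end{proof}

The next statement says that the coefficients of $x$ and $x^3$ alone produce the whole group.

\begin{prop}\label{plane}
If $r\ge2$, the monodromy group of $H$ over the field $M'=\overline{\kb(a_2,\dots,a_r)}(a_0,a_1)$ is $G_r$.
\end{prop}

\begin{proof}
The extension $M'/M$ is normal, so this group is normal in $G_r$. By Proposition \ref{group} it is enough to see that it acts nontrivially on $K$. If not, a nonzero root $u$ of the separable polynomial (\ref{kernel}) lies in $M'$. The highest and lowest coefficients of (\ref{kernel}) are $a_r^{2^r}$ and $a_r$, which are units of the ring $\overline{\kb(a_2,\dots,a_r)}[a_0,a_1]$. So $u$ and $u^{-1}$ are integral over this polynomial ring, and $u$ is a nonzero constant. But then (\ref{kernel}) is a polynomial of degree $2^r$ in $a_1$, and it cannot vanish.
\end{proof}

\section{Supersingular curves with prescribed hyperelliptic quotients}

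\begin{defi}
A \emph{pattern} is a nonzero finite $\F_2$-vector space $V$ with a filtration $0=V_0\subset V_1\subset V_2\subset\cdots$ whose union is $V$. The level $r(v)$ of $v\neq0$ is the least $r$ with $v\in V_r$. The genus of the pattern is $g=\sum_{v\ne0}2^{r(v)-1}$.

A \emph{system} with pattern $V$ is an $\F_2$-linear map $\mathbf f\colon v\mapsto f_v$ from $V$ to $\kb[x]$ such that $f_v\in\cQ^*_{r(v)}$ for all $v\neq0$. If $\phi$ is an automorphism of $V$ preserving the filtration, the system has \emph{type} $\phi$ when $f_v^\sigma=f_{\phi(v)}$ for all $v$.
\end{defi}

Choose a basis $v_1,\dots,v_s$ of $V$ such that each $V_r$ is spanned by an initial segment. The $2^{j-1}$ vectors whose last nonzero coordinate is the $j$-th have level $r(v_j)$. Thus $g=\sum_j2^{r(v_j)+j-2}$, with strictly increasing exponents. So there is exactly one pattern of each genus $g=2^{e_1}+\dots+2^{e_s}$, up to isomorphism, namely the one with
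\begin{equation}\label{levels}
r(v_j)=e_j-j+2 .
\end{equation}
This use of the binary expansion is the idea of \cite{gv2}.

To a system $\mathbf f$ we attach the curve $C_{\mathbf f}$ whose function field is generated over $\kb(x)$ by elements $y_v$ with
$$y_v^2+y_v=f_v(x),\qquad y_{v+w}=y_v+y_w .$$
Since the nonzero $f_v$ have odd degree, it is a Galois cover of the line with group $\Hom(V,\F_2)$. The decomposition of its first cohomology group under the characters of this group is $\bigoplus_{v\ne0}H_{f_v}$. So $C_{\mathbf f}$ is supersingular of genus $g$.

If $\mathbf f$ has type $\phi$, the rule $y_v^\sigma=y_{\phi(v)}$ defines a model of $C_{\mathbf f}$ over $k$. Let $w_1,\dots,w_m$ represent the orbits of $\phi$ on $V\setminus\{0\}$, and let $d_1,\dots,d_m$ be the lengths of these orbits. Frobenius permutes the summands $H_{f_v}$ in each orbit cyclically. Hence the Weil polynomial of $C_{\mathbf f}$ is
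\begin{equation}\label{weil}
W_1(x^{d_1})\cdots W_m(x^{d_m}),
\end{equation}
where $W_i$ is the Weil polynomial of the quotient $C_{f_{w_i}}$ over $k_{d_i}$. For $g=3$, the three conjugacy classes of $\operatorname{GL}_2(\F_2)$ correspond to the split, quadratic and cubic types of \cite{nr}.

This section is devoted to the following theorem.

\begin{teor}\label{attained}
Let $V$ be the pattern of genus $g\ge2$, let $\phi$, $w_i$, $d_i$ be as above, and suppose that $q\ge g^{200g}$. For $1\le i\le m$ choose any $h_i\in\cQ^*_{r(w_i)}(k_{d_i})$. Then there is a system $\mathbf f$ of type $\phi$ such that, for every $i$, the Jacobians of $C_{f_{w_i}}$ and $C_{h_i}$ are isogenous over $k_{d_i}$.
\end{teor}

\subsection{Independence of the quotients}
Write $a_i(v)$ for the coefficients of $f_v$. The systems with pattern $V$ are the points of a dense open subset $\cU$ of the affine space
$$\Hom(V,\mathbb G_a)\times\prod_{i\ge1}\Hom(V/V_{i-1},\mathbb G_a)$$
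over $\F_2$, with coordinates $a_0,a_1,a_2,\dots$. Note that $a_0$ and $a_1$ range over all linear maps on $V$. For $v\ne0$, let $\cH_v$ be the lisse sheaf on $\cU$ with fibres $H_{f_v}$, and let $H_v$ be its fibre at a geometric generic point. The map $\mathbf f\mapsto f_v$ is the restriction of a linear surjection onto $\cQ_{r(v)}$. So the geometric monodromy group $G_v$ of $\cH_v$ is a copy of $G_{r(v)}$.

\begin{prop}\label{indep}
The geometric monodromy group $G$ of $\bigoplus_{v\ne0}\cH_v$ is $\prod_{v\ne0}G_v$.
\end{prop}

\begin{proof}
The group $G$ is a subgroup of the product and maps onto each factor. We show that it contains each factor $G_w$.

Suppose first that $r(w)\ge2$. Let $v\neq 0,w$, and choose a hyperplane $V'$ of $V$ that contains $v$ but not $w$. Let $M_0$ be the field generated over $\kb$ by the values of $a_0,a_1$ on $V'$ and by all values of the $a_i$ with $i\ge2$. Then $\kb(\cU)$ is the purely transcendental extension $M_0\big(a_0(w),a_1(w)\big)$ in two variables. The absolute Galois group of $\overline{M_0}\big(a_0(w),a_1(w)\big)$ acts trivially on $H_v$, because $f_v$ has its coefficients in $M_0$. By Proposition \ref{plane} it acts on $H_w$ through all of $G_w$, since enlarging an algebraically closed field of constants does not change monodromy. Therefore the kernel of $G\to G_v$ maps onto $G_w$.

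We conclude by the commutator argument used by Ribet \cite{ri}. If two normal subgroups $A,B$ of $G$ map onto the perfect group $G_w$, then so does $A\cap B\supset[A,B]$. So the intersection of the kernels for all $v\neq w$ maps onto $G_w$. This means that $G_w\subset G$.

Suppose now that $r(w)=1$. If $r(v)=1$, the nonzero elements of $K_{f_v}$ are the cube roots of $a_1(v)^{-1}$, so the quotient $G_v/\Gamma_{f_v}$ of order $3$ is the Galois group of this Kummer extension. The $a_1(v)$ are pairwise nonproportional linear forms, hence multiplicatively independent modulo cubes. So there is $\gamma\in G$ with $\gamma_w\notin\Gamma_{f_w}$ and $\gamma_v\in\Gamma_{f_v}$ for all other $v$ of level $1$. By the first part we may assume that $\gamma_v=1$ whenever $r(v)\ge2$. The groups $\Gamma_{f_v}$ have exponent $4$, so $\gamma^4$ lies in $G\cap G_w$, and it does not lie in $\Gamma_{f_w}$. As $G\cap G_w$ is normal in $G_w$, Proposition \ref{group} shows that it is all of $G_w$.
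\end{proof}

\subsection{The monodromy cover}
Let $Y\to\cU_{\kb}$ be the connected Galois cover with group $G$ that trivializes all the $\cH_v$. For a variety $X$ over $\kb$, put $B(X)=\sum_i\dim H^i_c(X,\Ql)$.

\begin{lem}\label{betti}
If $g\ge2$, then $B(Y)<g^{100g}$.
\end{lem}

\begin{proof}
Consider the finite \'etale cover of $\cU_{\kb}$ that parametrizes, for every $v\ne0$, a list of $2r(v)$ pairs $(u,c)$ as in (\ref{auto}) for the polynomial $f_v$. Let $Y'$ be a connected component on which the $u$'s form a basis of each $K_{f_v}$. Then $Y'$ is the quotient of $Y$ by the subgroup $\prod_v\{\pm1\}$ of $G$. On $Y'$, each $\cH_v$ is a direct sum of copies of a sheaf $\mathcal S_v$ of rank one, and
$$H^*_c(Y,\Ql)=\bigoplus_{S\subset V\setminus\{0\}}H^*_c\Big(Y',\bigotimes_{v\in S}\mathcal S_v\Big).$$
Let $X\to Y'$ be the fibre product of the affine curves $y_v^2+y_v=f_v(x_v)$, with separate variables $x_v,y_v$ for each $v\ne0$. Decompose $H^*_c(X,\Ql)$ under the involutions $y_v\mapsto y_v+1$. By the K\"unneth formula we get the same direct sum, up to shifts, with $\cH_v$ in place of $\mathcal S_v$. Hence $B(Y)\le B(X)$.

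Katz \cite{ka} proved that a closed subscheme of $\mathbb A^N$ defined by $t\ge1$ equations of degree at most $d$ satisfies $B\le6\cdot2^t(td+3)^{N+1}$. Now $X$ is open and closed in such a scheme. Besides the coordinates of $\cU$, each $v$ requires $4r(v)+3$ variables, one of them for the inverse of the leading coefficient of $f_v$, and $4r(v)+2$ equations of degree at most $4^{r(v)}+2^{r(v)}$. Since $\sum_vr(v)\le g$, $\dim\cU\le2g$ and $2^{r(v)}\le2g$, we may take $N\le9g$, $t\le6g$ and $d\le6g^2$. For $g\ge2$ we have $36g^3+3\le g^9$, and so
$$B(X)\le6\cdot2^{6g}\,g^{9(9g+1)}<g^{100g}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{attained}}
The automorphism $\phi$ acts on $\cU$ and, by permuting the factors, on the abelian scheme $\prod_{v\ne0}\Jac(C_{f_v})$ over it. Twisting by this action gives a $k$-form $\cU_\phi$ of $\cU$, whose rational points are the systems of type $\phi$, together with an abelian scheme over $\cU_\phi$. Its cohomology gives a representation $\rho$ of $\pi_1(\cU_\phi)$ on $\bigoplus_vH_v$, under which the geometric fundamental group has image $G$. Let $\Phi$ be the image under $\rho$ of the set of elements lying over the geometric Frobenius of $k$. It is a coset of $G$, and its elements permute cyclically the summands $H_v$ in each orbit of $\phi$.

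Let $w=w_i$ and $d=d_i$. The map $\mathbf f\mapsto f_w$ from $\cU_\phi$ to $\cQ^*_{r(w)}$ and the factor $\Jac(C_{f_w})$ are defined over $k_d$. Let $\Phi_w\subset\operatorname{GL}(H_w)$ be the coset of $G_w$ defined like $\Phi$, but for the family $C_f$ on $\cQ^*_{r(w)}$ over $k_d$. Then $F^d|_{H_w}\in\Phi_w$ for all $F\in\Phi$. The coset $\Phi_w$ also contains a Frobenius element $F_i$ of the point $h_i$.

By Proposition \ref{indep} we may replace $F\in\Phi$ by $\gamma F$ for any $\gamma\in G_w$. This multiplies $F^d|_{H_w}$ by $\gamma$ and changes nothing on the other orbits. Doing so for each $i$, we obtain $F\in\Phi$ with
\begin{equation}\label{target}
F^{d_i}|_{H_{w_i}}=F_i\qquad(1\le i\le m).
\end{equation}

It remains to realize $F$ at a rational point. Lift it to $\widetilde F\in\pi_1(\cU_\phi)$ over the geometric Frobenius of $k$. The closed subgroup generated by $\widetilde F$ and $\pi_1(Y)$ defines a finite \'etale cover $Y_F\to\cU_\phi$ over $k$, which becomes isomorphic to $Y$ over $\kb$. Let $D=\dim Y$. The trace formula and Deligne's bounds \cite{de} give
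$$|Y_F(k)|\ge q^D-B(Y)\,q^{D-1/2},$$
which is positive by Lemma \ref{betti}. A rational point of $Y_F$ maps to a system $\mathbf f\in\cU_\phi(k)$ whose Frobenius element is conjugate to $F$ under $G$. By (\ref{target}), the curves $C_{f_{w_i}}$ and $C_{h_i}$ have the same Weil polynomial over $k_{d_i}$. By Tate's theorem their Jacobians are isogenous.\qed

\section{Jacobians in supersingular isogeny classes}

Throughout this section, except in Proposition \ref{density}, we assume that $g\ge2$ and $q=2^n\ge g^{200g}$, and $V$ is the pattern of genus $g$. Formula (\ref{weil}) and Theorem \ref{attained} give at once the list of Weil polynomials.

\begin{teor}\label{list}
The Weil polynomials of the curves $C_{\mathbf f}$ of genus $g$ over $k$ are exactly the products $W_1(x^{d_1})\cdots W_m(x^{d_m})$ obtained as follows. Take any automorphism of $V$ preserving the filtration. Let $d_i$ be the lengths of its orbits on $V\setminus\{0\}$ and $r_i$ their levels. For each $i$, let $W_i$ be the Weil polynomial over $k_{d_i}$ of any curve $C_h$ with $h\in\cQ^*_{r_i}(k_{d_i})$.
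\end{teor}

The symmetry under quadratic twist observed in \cite{nr} for $g=3$ holds for these curves in every genus.

\begin{cor}
If $W(x)$ belongs to this list, so does $W(-x)$.
\end{cor}

\begin{proof}
When $d_i$ is odd, replace $C_h$ by its quadratic twist. By Lemma \ref{constant} this is a curve of the same form and level.
\end{proof}

For $g=2^s-1$ all levels are $1$. As every supersingular elliptic curve is of the form $C_h$, the list becomes completely explicit.

\begin{cor}
Let $g=2^s-1$, and let $d_1,\dots,d_m$ be the lengths of the orbits of an element of $\operatorname{GL}_s(\F_2)$ on the nonzero vectors. Put $q_i=q^{d_i}$. Choose $t_i\in\{0,\pm\sqrt{q_i},\pm2\sqrt{q_i}\}$ if $q_i$ is a square, and $t_i\in\{0,\pm\sqrt{2q_i}\}$ otherwise. Then the isogeny class with Weil polynomial
$$\prod_{i=1}^m\big(x^{2d_i}+t_ix^{d_i}+q_i\big)$$
contains a Jacobian.
\end{cor}

We turn to products of elliptic curves. Let $E_1,\dots,E_\nu$ represent the isogeny classes of supersingular elliptic curves over $k$. Here $\nu=5$ if $n$ is even and $\nu=3$ if $n$ is odd \cite[\S1]{nr}. Recall the integer $\delta(g)$ defined in (\ref{delta}).

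\begin{teor}\label{products}
Let $m_1,\dots,m_\nu$ be nonnegative integers with sum $g$. There is a curve of genus $g$ over $k$ whose Jacobian is isogenous to $E_1^{m_1'}\times\dots\times E_\nu^{m_\nu'}$, where $m_i'\le m_i+\delta(g)$ for all $i$.

Thus the two products differ in at most $4\delta(g)$ factors. If $\delta(g)=0$, the isogeny class of $E_1^{m_1}\times\dots\times E_\nu^{m_\nu}$ contains a Jacobian.
\end{teor}

\begin{proof}
Give each nonzero $v\in V$ the weight $2^{r(v)-1}$; the total weight is $g$. We distribute these vectors among $\nu$ boxes of capacities $m_1,\dots,m_\nu$. We take first the vectors whose last nonzero coordinate is the $s$-th, then those for which it is the $(s-1)$-th, and so on. Each vector goes into a box with the largest remaining capacity, and remaining capacities are allowed to become negative.

Consider the moment when we place a vector whose last nonzero coordinate is the $j$-th. By (\ref{levels}) its weight is $\mu=2^{e_j-j+1}$. The sum of the remaining capacities equals the weight not yet placed, which is at least $\mu+g_j$, where $g_j=\sum_{i<j}2^{e_i}$. So the chosen box has remaining capacity at least $\lceil(\mu+g_j)/5\rceil$, and afterwards it has at least
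$$\Big\lceil\frac{\mu+g_j}5\Big\rceil-\mu=-\Big\lfloor\frac{4\mu-g_j}5\Big\rfloor\ge-\delta(g).$$
Hence the total weight $m_i'$ received by the $i$-th box is at most $m_i+\delta(g)$.

For $v$ in the $i$-th box, Proposition \ref{pure} provides $h_v\in\cQ^*_{r(v)}(k)$ with $\Jac(C_{h_v})$ isogenous to $E_i^{2^{r(v)-1}}$. Theorem \ref{attained} with $\phi=1$ now gives the required curve. The last assertions follow from $\sum m_i'=\sum m_i$, since at most four of the $m_i'$ can exceed $m_i$.
\end{proof}

\begin{prop}\label{density}
One has $\delta(2^s-1)=0$ for all $s\ge1$. The set of $g$ with $\delta(g)=0$ has lower density at least
$$\frac18\prod_{i\ge1}(1-2^{-i})>0.036 .$$
For every $\epsilon>0$, the function $\delta$ is bounded outside a set of upper density less than $\epsilon$.
\end{prop}

\begin{proof}
The $j$-th term in (\ref{delta}) is at most $0$ if $e_j=j-1$, and also if $j\ge4$ and $e_j-e_{j-1}\le j-3$. This proves the first assertion. For $j\ge4$, let $S_j$ be the set of $g$ that have at least $j$ nonzero binary digits and satisfy $e_j-e_{j-1}>j-3$. If $g\equiv7\pmod8$ and $g$ lies in no $S_j$, then $\delta(g)=0$.

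In an element of $S_j$, the $j-3$ digits that follow the $(j-1)$-th nonzero digit are zero. So $S_j$ contains a proportion at most $2^{3-j}$ of any interval $[0,2^M)$, and $\bigcup_{j>J}S_j$ has upper density at most $2^{4-J}$. On the other hand, prescribing $e_1,\dots,e_J$ amounts to prescribing $g$ modulo $2^{e_J+1}$. With respect to natural density, the quantities $e_1+1,\ e_2-e_1,\dots,e_J-e_{J-1}$ are therefore independent, and each takes the value $i\ge1$ with density $2^{-i}$. Thus the integers $g\equiv7\pmod 8$ outside $S_4,\dots,S_J$ have density $\frac18\prod_{j=4}^J(1-2^{3-j})$. Letting $J$ grow proves the second assertion.

For the last one, choose $J\ge4$ with $2^{4-J}<\epsilon/2$. Then choose $M$ such that $e_J$ is defined and at most $M$ outside a set of density less than $\epsilon/2$. If $e_J\le M$ and $g$ lies in no $S_j$ with $j>J$, then $\delta(g)\le2^M$.
\end{proof}

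\begin{cor}
If $\delta(g)=0$ and $q$ is a square, the numbers of rational points of the supersingular curves of genus $g$ over $k$ are exactly the integers $q+1+j\sqrt q$ with $j\in\mathbb Z$, $|j|\le2g$.
\end{cor}

\begin{proof}
The Frobenius eigenvalues of a supersingular curve are $\sqrt q$ times roots of unity, so no other value occurs. Conversely, every such $j$ is a sum of $g$ elements of $\{0,\pm1,\pm2\}$, and Theorem \ref{products} applies.
\end{proof}

\begin{rem}
The curves $C_{\mathbf f}$ cannot give all products in every genus. If $g$ is a power of $2$, then $V$ has dimension $1$, and the trace of Frobenius is, up to sign, the Gauss sum of a quadratic form over $\F_2$. It is therefore $0$ or a power of $2$ up to sign. To remove the condition $\delta(g)=0$ altogether one would need other families of supersingular curves.
\end{rem}

\end{document}
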